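# Complete representations by deleting points: a short proof of McLean's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean proved that the algebras completely representable by partial functions, under composition, intersection and antidomain, are axiomatised by one ∀∃∀ sentence. We give a short proof. A representable algebra is completely representable exactly when no nonzero element annihilates all atoms. Under this condition, any representation becomes complete once we delete the points at which no atom is defined. The argument also handles the signature with range, which McLean left open.

## 1. Introduction

We write $ab$ for the composite $a\mathbin{;}b$ of partial functions (first $a$, then $b$) and $a\wedge b$ for their intersection. The *antidomain* $a'=\mathrm A(a)$ of a partial function on $X$ is the identity map on $X\setminus\operatorname{dom}a$.

An *algebra of functions on $X$* is a nonempty set $M$ of partial functions on $X$ closed under these three operations. For $a,b\in M$ it contains
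$$0=a'a=\varnothing,\qquad 1=0'=\mathrm{id}_X,\qquad a''=\mathrm{id}_{\operatorname{dom}a},\qquad a\setminus b=(a\wedge b)'a .$$

A *representation* of an abstract $(;,\wedge,\mathrm A)$-algebra is an isomorphism onto an algebra of functions. The order is that of the semilattice operation $\wedge$, and an *atom* is a minimal nonzero element. An algebra is *atomic* if every nonzero element lies above an atom.

A representation is *meet complete* if it turns all existing meets of nonempty sets into intersections. It is *join complete* if it turns all existing joins into unions. Lemma 3 shows that these are equivalent, so we just say *complete*.

**Theorem 1 (McLean [1]).** *The completely representable $(;,\wedge,\mathrm A)$-algebras form a basic elementary class, axiomatised by a single ∀∃∀ sentence.*

### Previous work

The proof in [1] uses the theorem of Jackson and Stokes [3] that the representable algebras are axiomatised by finitely many equations. It then takes four steps.

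1. It shows that principal down-sets are Boolean algebras, and applies a theorem of Hirsch and Hodkinson [4] to deduce that atomicity is necessary.
2. It shows that the infinitary law $a\bigvee S=\bigvee_{s\in S}as$ is necessary.
3. From these conditions it builds a new representation on the set of atoms and proves it complete.
4. It shows that atomic representable algebras are atomistic, and uses this to replace the infinitary law by a first-order sentence.

McLean's later extension to fourteen signatures [2] follows the same outline. I know of no other proof. By an Ehrenfeucht–Fraïssé game, [1] also shows that no ∃∀∃ axiomatisation exists.

### What is new

We derive Theorem 1 from the following criterion.

**Theorem 2.** *An algebra is completely representable if and only if it is representable and satisfies*
$$\text{for every }a\neq0\text{ there is an atom }q\text{ with }aq\neq0.\tag{$*$}$$
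*In that case every representation, on a set $X$, restricts to a complete representation on a subset of $X$.*

Condition $(*)$ is already first-order, so steps 2 and 4 disappear. Restricting a given representation replaces the construction in step 3. What remains of step 1 is Lemma 3, which adapts the equivalence of complete and atomic representations in [4] and [1] and is proved here directly.

Section 2 is the whole proof. Its only outside input is the Jackson–Stokes theorem, also used in [1]. Section 3 shows that even this input can be dropped.

Two supplements follow. Section 4 proves the ∃∀∃ lower bound without games. Section 5 settles the signature with range, left open at the end of [1]; I have not found a solution to that question in the literature.

## 2. The proof

Let $M$ be an algebra of functions on $X$. Call $x\in X$ *isolated* if some atom of $M$ is defined at $x$.

If $p$ is an atom and $c\in M$, then each of $p\wedge c$ and $c'p$ is either $0$ or $p$. Hence:

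- **(A)** $p$ is contained in $c$ or disjoint from it.
- **(B)** $\operatorname{dom}p$ is contained in $\operatorname{dom}c$ or disjoint from it.

**Lemma 3.** *The following are equivalent:*

1. *every point of $X$ is isolated;*
2. *all existing meets of nonempty subsets of $M$ are intersections;*
3. *all existing joins in $M$ are unions.*

*When they hold, every pair $(x,y)$ that belongs to an element of $M$ belongs to an atom.*

*Proof.* Assume (1), and let $(x,y)\in a\in M$. Take an atom $p$ defined at $x$ and put $r=p''a$, the restriction of $a$ to $\operatorname{dom}p$. If $c\in M$ and $0\ne c\subseteq r$, then $\operatorname{dom}c\supseteq\operatorname{dom}p$ by (B), so $c=r$. Thus $r$ is an atom containing $(x,y)$.

Now use (A). If a pair lies in $\bigcap S$, its atom is contained in every member of $S$, and hence in $\bigwedge S$. If a pair lay in $\bigvee S$ but not in $\bigcup S$, its atom $r$ would be disjoint from every member of $S$, making $(\bigvee S)\setminus r$ a smaller upper bound. The opposite inclusions are trivial, so (2) and (3) hold.

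Conversely, suppose $x$ is not isolated, and let
$$S=\{s\in M: s\subseteq 1,\ x\notin\operatorname{dom}s\}.$$
Every nonzero element $c\subseteq1$ meets a member of $S$. Indeed, if $c\notin S$ then $c$ is defined at $x$, so it is not an atom. It therefore splits into two nonzero elements $b$ and $c\setminus b$, one of which is in $S$.

If $u$ is an upper bound of $S$, then $1\setminus u$ meets no member of $S$, so it is $0$. Likewise, any lower bound of $\{s':s\in S\}$ is contained in $1$ and meets no member of $S$, so it is $0$. Thus $\bigvee S=1$ and $\bigwedge_{s\in S}s'=0$. But $(x,x)$ lies in no $s\in S$ and in every $s'$, so both (2) and (3) fail. ∎

**Proof of Theorem 2.** *Necessity.* Work in a complete representation. Given $a\neq0$, pick $(x,y)\in a$. By Lemma 3 some atom $q$ is defined at $y$, and then $aq\ne0$.

*Sufficiency.* Let $M$ be any algebra of functions on $X$ satisfying $(*)$, and let $Y$ be its set of isolated points. We show that $a\mapsto a|_Y$ is a complete representation on $Y$.

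*It is a homomorphism.* Let $x\in Y$ and $a(x)=y$, and take an atom $p$ defined at $x$. Then $p''a\neq0$, so by $(*)$ we have $p''aq\ne0$ for some atom $q$. The domain of $p''aq$ is a nonempty subset of $\operatorname{dom}p$, so by (B) it contains $x$. Hence $q$ is defined at $y$, and $y\in Y$. Thus $Y$ is closed under every function in $M$, and so restriction to $Y$ preserves composition, intersection and antidomain.

*It is injective.* Suppose $c=a\setminus b\neq0$. By $(*)$ we have $c''q\ne0$ for some atom $q$. So $c$ is defined at a point of $\operatorname{dom}q\subseteq Y$, and $a|_Y\neq b|_Y$.

*It is complete.* Being an isomorphism onto its image, the restriction sends atoms to atoms. It does not change their domains, so every point of $Y$ is still isolated. Apply Lemma 3. ∎

**Proof of Theorem 1.** With $0$ abbreviating $a'a$, condition $(*)$ is the sentence
$$\forall a\,\exists q\,\forall b\ \Big[a=0\ \text{ or }\ \big(aq\ne0\ \text{ and }\ (q\wedge b=0\ \text{ or }\ q\wedge b=q)\big)\Big].$$
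Its conjunction with the finitely many Jackson–Stokes equations is equivalent to a ∀∃∀ sentence. By Theorem 2, that sentence defines the class. ∎

**Remark.** We also recover McLean's characterisation by representability, atomicity and the infinitary law. These conditions are necessary by Lemma 3 and because composition distributes over unions. Conversely, in an atomic algebra of functions, $1$ is the join of the atoms $q\subseteq1$: for any upper bound $u$ of them, $1\setminus u$ contains no atom. The infinitary law then gives $a=\bigvee_q aq$, which implies $(*)$.

## 3. Dispensing with the Jackson–Stokes theorem

In place of the Jackson–Stokes equations we may use any finite set of ∀∃∀ sentences that hold in all completely representable algebras and imply representability. Here is such a set.

- **(S1)** $\wedge$ is a semilattice operation, composition is associative, $0:=a'a$ does not depend on $a$, and $0a=a0=0$.
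- **(S2)** $c(a\wedge b)=ca\wedge cb$.
- **(S3)** $ca'\le c$, with equality if and only if $ca=0$.
- **(S4)** $a'c\le c$ and $a\wedge a'c=0$; and if $a<c$ then $a'c\ne0$.
- **(S5)** If $a\neq0$ then $pa\ne0$ for some atom $p$.

Axioms (S1)–(S4) are universal and hold in every algebra of functions, directly from the definitions. Axiom (S5) is ∀∃∀, just as $(*)$ is. It holds in a complete representation: pick $x\in\operatorname{dom}a$ and, by Lemma 3, an atom $p$ containing $(x,x)$.

**Proposition 4.** *Every model of (S1)–(S5) is representable.*

*Proof.* We use the Cayley action on atoms, as in [1]. By (S4), $0$ is the least element.

Let $p$ be an atom and let $b<pa$. By (S4), $b'pa\neq0$. So $0\ne b'p\le p$, which gives $b'p=p$ and
$$b=b\wedge pa=b\wedge b'pa=0 .$$
Thus $pa$ is zero or an atom, and
$$\theta(a)=\{(p,pa): p\text{ is an atom and }pa\neq0\}$$
is a partial function on the set of atoms.

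The map $\theta$ preserves composition by (S1). It preserves $\wedge$ by (S2), since distinct atoms have meet $0$. It preserves antidomain because, by (S3), $pa'$ is $p$ when $pa=0$ and is $0$ otherwise.

Finally, if $a\not\le b$ then $c=(a\wedge b)'a$ is nonzero by (S4). Hence $\theta(a)\setminus\theta(b)=\theta(c)\neq\varnothing$ by (S5), and $\theta$ is injective. ∎

By Theorem 2, the explicit list (S1)–(S5), $(*)$ axiomatises the completely representable algebras. This proves Theorem 1 with no cited result and no use of ultrafilters.

## 4. The quantifier prefix is optimal

**Proposition 5 (McLean [1]).** *No ∃∀∃ theory axiomatises the completely representable algebras.*

*Proof.* Otherwise, by Theorem 1 and compactness, the class is defined by a single sentence $\sigma=\exists\bar u\,\forall\bar v\,\exists\bar w\,\psi$ with $\psi$ quantifier-free.

Let $B$ be the algebra of identity maps on finite and cofinite subsets of $\mathbb N$, each identified with its domain. By Lemma 3, $B\models\sigma$. Fix witnesses $\bar b$ for $\bar u$, and choose a tail $T=\{N,N+1,\dots\}$ such that each $b_i$ contains $T$ or is disjoint from it.

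Let $h:\mathbb N\to\mathbb N$ fix each $n<N$ and map $T$ two-to-one onto $T$. Then $s\mapsto h^{-1}[s]$ is an embedding $B\to B$ that fixes $\bar b$ and $T$. Iterating it gives a chain $B_0\subseteq B_1\subseteq\cdots$ of copies of $(B,\bar b,T)$. Let $C$ be its union.

Every tuple $\bar v$ from $C$ lies in some $B_i$, which supplies $\bar w$. So $C\models\sigma$. But every nonzero $q\le T$ in $B_i$ splits in $B_{i+1}$, so $C$ has no atom below $T$. Hence $Tq=T\wedge q=0$ for every atom $q$ of $C$. Thus $(*)$ fails, contradicting Theorem 2. ∎

## 5. Adding range

Let $\mathrm R(a)$ be the identity map on the range of $a$. As observed in [1], the Cayley action on atoms need not preserve $\mathrm R$. Deleting points does preserve it.

**Theorem 6.** *A $(;,\wedge,\mathrm A,\mathrm R)$-algebra is completely representable if and only if it is representable and atomic. These algebras are axiomatised by a single ∀∃∀ sentence.*

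*Proof.* Atomicity is necessary by Lemma 3 and (A).

Conversely, let $M$ be an atomic algebra of functions closed under $\mathrm R$. If $a\neq0$, any atom $q\subseteq\mathrm R(a)$ has $aq\ne0$, so $(*)$ holds. By the proof of Theorem 2, it remains to show that restriction to the set $Y$ of isolated points preserves $\mathrm R$. Since $Y$ is closed under each $a\in M$, we need only show that every $y\in Y\cap\operatorname{ran}a$ has an $a$-preimage in $Y$.

Take an atom $q$ defined at $y$. Then $aq''\neq0$, so there is an atom $p\subseteq aq''$. The set $\operatorname{ran}p=\operatorname{dom}\mathrm R(p)$ is a nonempty subset of $\operatorname{dom}q$, so by (B) it contains $y$. Thus $y=p(x)=a(x)$ for some $x\in\operatorname{dom}p\subseteq Y$.

For the last assertion, atomicity is a ∀∃∀ condition, and the representable $(;,\wedge,\mathrm A,\mathrm R)$-algebras form a finitely axiomatisable variety, by Hirsch, Jackson and Mikulás [5, Theorem 4.1(2) of the arXiv version]. ∎

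## References

[1] B. McLean, *Complete representation by partial functions for composition, intersection and anti-domain*, J. Logic Comput. 27 (2017), 1143–1156. arXiv:1407.1243.

[2] B. McLean, *Complete representation by partial functions for signatures containing antidomain restriction*, arXiv:2307.09620 (2023).

[3] M. Jackson and T. Stokes, *Modal restriction semigroups: towards an algebra of functions*, Internat. J. Algebra Comput. 21 (2011), 1053–1095.

[4] R. Hirsch and I. Hodkinson, *Complete representations in algebraic logic*, J. Symbolic Logic 62 (1997), 816–847.

[5] R. Hirsch, M. Jackson and Sz. Mikulás, *The algebra of functions with antidomain and range*, J. Pure Appl. Algebra 220 (2016), 2214–2239. arXiv:1410.3981.
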